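\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\dd{\,\mathrm{d}}
\def\ve{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\V{\mathbb{V}}
\def\T{\mathsf{T}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}

\begin{document}

\title{Random sequential building on the Riviera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Houses are built in random order on a row of lots, never three side by
side. We solve this process, known as the Riviera model, which had been
considered analytically intractable. Splitting the row at the lot
inspected last leads to a system of Riccati equations, and then to a
closed form for the distribution of the number of houses. The density at
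all times, including the jamming density $0.6003851128\dots$, is
expressed in Airy functions. We also determine the pair correlation,
whose decay is not exponential as previously reported, and prove local
limit and large deviation theorems.
\end{abstract}

\section{Introduction}

Do\v{s}li\'c, Puljiz, \v{S}ebek and \v{Z}ubrini\'c \cite{DPSZ}
introduced the Riviera model as a one-dimensional version of a problem in
settlement planning \cite{PSZ}. Its sequential form may be put as
follows.
\begin{quote}
\emph{A beach is divided into $n$ lots, which are inspected in random
order. Every house needs sunlight from at least one side, so a house is
built on the inspected lot unless three houses would then stand side by
side. How many houses are built?}
\end{quote}
Call this number $X_n$. The limit of $\E(X_n)/n$ is the \emph{jamming
density}.

If ``three'' is replaced by ``two'', we have the classical problem of
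Flory \cite{Flory} and Page \cite{Page}, also called the unfriendly
seating problem, with jamming density $\frac12(1-e^{-2})$; see
\cite{Evans} for a survey of such adsorption processes. Chern, Hwang and
Tsai \cite{CHT} solved the version with two rows of seats. They split the
configuration at the first arrival, kept track of the finitely many
boundary shapes so produced, and solved the resulting Riccati equations
for the bivariate generating functions. Moments with factorially small
errors and a local limit theorem followed. Their starting point is the
\emph{shielding property}: once a seat is taken, its two sides evolve
independently.

The Riviera model lacks this property, because the two neighbours of a
house cannot both be built on. The jammed configurations were enumerated
in \cite{DPSZ,KL}, but the sequential process has resisted analysis.
Krapivsky and Luck \cite{KL} concluded that it can ``neither be mapped
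onto an RSA model, nor (in all likelihood) be solved by analytical
means''. Their simulations gave the jamming density $0.600385$, and they
reported that correlations decay exponentially. In June 2026 Krapivsky
\cite{K26} solved a simpler variant which does have the shielding
property, and recorded that the original model was still unsolved and its
cluster densities unknown. The strongest results we know of are those of
Viot \cite{Viot}. He truncated the infinite hierarchy of kinetic
equations, and at the 22nd order obtained the estimates
\begin{equation}\label{viot}
  0.6003851128,\qquad 0.1252546914,\qquad 0.2375652107
\end{equation}
for the final densities of houses, isolated houses and pairs.

We show that the method of \cite{CHT} applies once the row is split at
the \emph{last} arrival. A house does not separate its two sides, but a
lot awaiting inspection does, and at the final step the two sides interact
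only through the lengths of two blocks. The jamming density turns out to
be
\begin{equation}\label{mu}
  \mu=1-u(1)^2-\int_0^1u(t)^2\dd t=0.60038\,51128\dots,
\end{equation}
where $u$ is defined by
\begin{equation}\label{ueq}
  u''+u'+(1-t)u=0,\qquad u(0)=1,\quad u'(0)=-1.
\end{equation}
Explicitly,
\[
  u(t)=\pi e^{-t/2}\Bigl\{
  \bigl(\Bi'+\tfrac12\Bi\bigr)(-\tfrac34)\,\Ai(t-\tfrac34)
  -\bigl(\Ai'+\tfrac12\Ai\bigr)(-\tfrac34)\,\Bi(t-\tfrac34)\Bigr\}.
\]

The solution goes well beyond this constant. We find the generating
function of $X_n$ in Section~\ref{sec:rec}, and the densities at all times
and the first two moments in Section~\ref{sec:mv}. Section~\ref{sec:id}
gives exact identities for the model on a ring and for the pair
correlation; the latter shows that the decay is not exponential. Limit
theorems are proved in Section~\ref{sec:lim}, and
Section~\ref{sec:k} treats an arbitrary bound on the number of adjacent
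houses.

Several ingredients have precedents. Splitting a random permutation at
its extreme entry is standard for search trees, where it also produces
Riccati equations \cite{FGM}. Conditional independence across a site not
yet visited was used for adsorption on trees by Penrose and Sudbury
\cite{PS}. The linearization of matrix Riccati equations is classical
\cite{Reid}. Decimal values below come from summing Taylor series, and no
proof depends on them.

\section{Recurrences and solutions}\label{sec:rec}

Let the lots form an interval of $\mathbb Z$, and inspect lot $j$ at time
$\tau_j$, the $\tau_j$ being independent and uniform on $(0,1)$. Write
$\omega_j(t)=1$ if lot $j$ carries a house at time $t$, and
$\omega_j(t)=0$ otherwise. A lot refused once would be refused at any
later time. Hence the model of \cite{KL,Viot}, with repeated attempts at
rate one, is at time $s$ our model at time $t=1-e^{-s}$. A \emph{block} is
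a maximal run of houses.

Every three consecutive lots that meet both sides of $j$ include $j$, and
$j$ is vacant before $\tau_j$. This proves the following.

\begin{lmm}\label{lmm:split}
Until time $\tau_j$, the lots to the left and to the right of $j$ evolve
as two independent Riviera processes. If the blocks adjacent to $j$ then
have lengths $a$ and $b$ (possibly zero), a house is built on $j$ if and
only if $a+b\le1$.
\end{lmm}

For the same reason the process is well defined on infinite intervals.
At any time $t<1$ the uninspected lots cut the interval into finite
pieces, and the jammed state $\omega(1)$ is the increasing limit as
$t\to1$.

We encode the length of a block by a vector, and put
\[
  e_0=\binom10,\quad e_1=\binom01,\quad e_2=\binom00,\qquad
  \kappa=\begin{pmatrix}1&1\\1&0\end{pmatrix},
\]
so that $e_a^\T\kappa e_b$ is the indicator of $a+b\le1$. We also need
\[
  A(z)=\begin{pmatrix}-1&-1\\1-z&0\end{pmatrix},\qquad
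  \Gamma(z)=\begin{pmatrix}1&z-1\\z-1&1\end{pmatrix}.
\]

Let $L_n$ and $R_n$ be the lengths of the blocks at the left and right
ends of the jammed configuration on $n$ lots, with $X_0=L_0=R_0=0$. For
small $|z|$ define
\[
  G=\sum_{n\ge0}\E\bigl(x^{X_n}\bigr)z^n,\quad
  v=\sum_{n\ge0}\E\bigl(x^{X_n}e_{L_n}\bigr)z^n,\quad
  W=\sum_{n\ge0}\E\bigl(x^{X_n}e_{L_n}e_{R_n}^\T\bigr)z^n.
\]
By reflection, $W$ is symmetric and $L_n$ may be replaced by $R_n$ in
$v$. Throughout, $\ve:=x-1$ and $\Lambda:=xA(xz)$. In this section primes
on functions denote derivatives in $z$.

\begin{lmm}\label{lmm:ric}
We have $G(0)=1$, $v(0)=e_0$, $W(0)=e_0e_0^\T$, and
\begin{equation}\label{ric}
\begin{cases}
  G'=G^2+\ve\,v^\T\kappa v,\\
  v'=Gv+\ve\,W\kappa v+\Lambda v,\\
  W'=vv^\T+\ve\,W\kappa W+\Lambda W+W\Lambda^\T+x\Gamma(xz).
\end{cases}
\end{equation}
\end{lmm}

\begin{proof}
The lot inspected last has $i$ lots on its left and $i^*=n-1-i$ on its
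right, with $i$ uniform on $\{0,\dots,n-1\}$. By Lemma~\ref{lmm:split},
just before its inspection the two pieces are independent jammed
configurations. Let their end blocks have lengths $(L,R)$ and
$(L^*,R^*)$. The last lot contributes to $x^{X_n}$ the factor
$1+\ve\,e_R^\T\kappa e_{L^*}$. Write
\[
  e_{L_n}=e_L+\delta,\qquad e_{R_n}=e_{R^*}+\delta^*.
\]
The terms free of $\delta$ and $\delta^*$ are convolutions, and they give
the quadratic terms in \eqref{ric}.

Now $\delta=0$ unless the left piece is completely built on and the last
lot is accepted. This leaves three cases:
\[
\begin{array}{c|ccc}
  (i,L^*) & (0,0) & (0,1) & (1,0)\\ \hline
  \delta & e_1-e_0 & e_2-e_0 & e_2-e_1
\end{array}
\]
In each case the left piece and the last lot together have weight
$x^{i+1}z^i$. The terms containing $\delta$ are therefore obtained by
applying to $e_{L^*}$ the matrix
\[
  x(e_1-e_0)e_0^\T+x(e_2-e_0)e_1^\T+x^2z(e_2-e_1)e_0^\T=\Lambda .
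\]
This gives $\Lambda v$ and $\Lambda W$, and by symmetry $W\Lambda^\T$.
Finally, $\delta$ and $\delta^*$ are both nonzero only when $(i,i^*)$ is
$(0,0)$, $(0,1)$ or $(1,0)$. These cases contribute
\[
  x(e_1-e_0)(e_1-e_0)^\T
  +x^2z\bigl\{(e_2-e_0)(e_2-e_1)^\T+(e_2-e_1)(e_2-e_0)^\T\bigr\}
  =x\Gamma(xz).\qedhere
\]
\end{proof}

The system \eqref{ric} reduces to one linear equation,
\begin{equation}\label{qeq}
  q''''+x(1-2xz)q''-2x^2q'+x^3z(xz-2)q=0 .
\end{equation}
Let $q_1,q_2,q_3$ be its solutions for which $(q,q',q'',q''')$ at $z=0$
equals
\[
  (0,1,1,0),\qquad(1,0,-x,0),\qquad(0,1,0,0),
\]
respectively. They are entire in $(z,x)$. With $[f,g]:=f''g-fg''$, define
\[
  \Delta(z,x):=[q_1,q_2],\qquad
  D(z,x):=(1-z)[q_1,q_2]-\frac{x-1}{x}\,[q_3,q_2].
\]

\begin{thm}\label{thm:gf}
For $x\ne0$,
\begin{equation}\label{gf}
  \sum_{n\ge0}\E\bigl(x^{X_n}\bigr)z^n=\frac{\Delta(z,x)}{D(z,x)} .
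\end{equation}
\end{thm}

The expansion begins
\[
  1+xz+x^2z^2+x^2z^3+\tfrac16(x^2+5x^3)z^4+\tfrac12(x^3+x^4)z^5+\cdots.
\]

\begin{proof}
We work near $z=0$. The substitution $\eta=v/G$, $\Omega=W-vv^\T/G$
makes \eqref{ric} triangular:
\begin{equation}\label{tri}
\begin{cases}
  \Omega'=\ve\,\Omega\kappa\Omega+\Lambda\Omega+\Omega\Lambda^\T
     +x\Gamma(xz), & \Omega(0)=0,\\
  \eta'=(\Lambda+\ve\,\Omega\kappa)\eta, & \eta(0)=e_0,\\
  (1/G)'=-1-\ve\,\eta^\T\kappa\eta, & G(0)=1.
\end{cases}
\end{equation}
Consider the linear system
\begin{equation}\label{lin}
  P'=-\Lambda^\T P-\ve\kappa Q,\qquad Q'=x\Gamma(xz)P+\Lambda Q
\end{equation}
for $2\times2$ matrices. Let $(P,Q)$ and $(\tilde P,\tilde Q)$ be the
solutions starting from $(I,0)$ and $(0,I)$. Then $QP^{-1}$ solves the
first equation of \eqref{tri}, so $\Omega=QP^{-1}$ and
\begin{equation}\label{Peq}
  P'=-(\Lambda^\T+\ve\kappa\Omega)P .
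\end{equation}
Both $(P^{-1})^\T$ and $\tilde Q-\Omega\tilde P$ solve
$Z'=(\Lambda+\ve\,\Omega\kappa)Z$ with $Z(0)=I$. They are therefore equal,
and $\eta=(P^{-1})^\T e_0$. It follows that
\[
  (P^{-1}\tilde P)'=-\ve P^{-1}\kappa(\tilde Q-\Omega\tilde P)
  =-\ve P^{-1}\kappa(P^{-1})^\T .
\]
The top left entry of the right-hand side is $-\ve\,\eta^\T\kappa\eta$.
By \eqref{tri} and Cramer's rule,
\begin{equation}\label{cramer}
  \frac1G=1-z+\frac{\det(\tilde Pe_0,\,Pe_1)}{\det P}.
\end{equation}

It remains to compute the determinants. A column $(P_0,P_1,Q_0,Q_1)$ of a
solution of \eqref{lin} satisfies
\begin{align*}
  P_0'&=xP_0-x(1-xz)P_1-\ve(Q_0+Q_1), & P_1'&=xP_0-\ve Q_0,\\
  Q_0'&=xP_0-x(1-xz)P_1-x(Q_0+Q_1), & Q_1'&=xP_1-x(1-xz)(P_0-Q_0).
\end{align*}
Put $q=P_1$, $m=P_0-Q_0$, $\partial=\dd/\dd z$ and
$H=\partial^2+x(1-xz)$. Then $m'=Q_0+Q_1$ and
\[
  Hq=xP_0,\qquad (H-x\partial)q=-x\ve m,\qquad (H+x\partial)m=q''+xq .
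\]
Since $H\partial-\partial H=x^2$, we have
$(H+x\partial)(H-x\partial)=H^2-x^2\partial^2-x^3$. Eliminating $m$ gives
$H^2q=xq''+x^2q$, which is \eqref{qeq}. At $z=0$,
\[
  (q,q',q'',q''')=(P_1,\ xP_0-\ve Q_0,\ xP_0-xP_1,\ -x\ve Q_1).
\]
The second entries of $Pe_0$, $Pe_1$ and $\tilde Pe_0$ are thus $xq_1$,
$q_2$ and $-\ve q_3$. Because $P_0=Hq/x$, two such columns with second
entries $f$ and $g$ have determinant $[f,g]/x$. Hence $\det P=\Delta$ and
$\det(\tilde Pe_0,Pe_1)=-\ve[q_3,q_2]/x$, and \eqref{cramer} becomes
\eqref{gf}.
\end{proof}

We record three consequences of the proof. First, $G$, $v$ and $W$ are
meromorphic in the whole $z$-plane. Second, \eqref{Peq} gives
$\Delta'/\Delta=x-\ve\tr(\kappa\Omega)$. Combining this with $D=\Delta/G$
and the first equation of \eqref{ric}, we get
\begin{equation}\label{logD}
  -\frac{D'}{D}=G+\ve\tr(\kappa W)-x .
\end{equation}
Third, at $x=1$ we have $\Delta=e^z$ and $D=(1-z)e^z$.

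Finally we need a growth estimate. Let $\mathcal F$ be the class of entire
functions bounded by $\exp(O(1+|z|^{3/2}))$. On the disc of radius
$r\ge1$, equation \eqref{qeq} shows that the vector
$(r^{-j/2}q^{(j)})_{0\le j\le3}$ solves a linear system with coefficients
$O(\sqrt r)$. By Gronwall's inequality, $q_1,q_2,q_3\in\mathcal F$,
locally uniformly in $x$. Likewise $u\in\mathcal F$. The class
$\mathcal F$ is closed under sums, products, differentiation, integration
and $f\mapsto(f(z)-f(1))/(1-z)$. Cauchy's estimate on $|z|=n^{2/3}$ gives
\begin{equation}\label{coef}
  [z^n]f=O\bigl(K^nn^{-2n/3}\bigr)\qquad(f\in\mathcal F)
\end{equation}
for some $K=K(f)$. By the formula for the order of an entire function
\cite[Ch.~VIII]{Tit}, $f$ has order exactly $3/2$ if and only if
\begin{equation}\label{order}
  \limsup_{n\to\infty}\frac{\log|[z^n]f|}{n\log n}=-\frac23 .
\end{equation}

\section{Mean and variance}\label{sec:mv}

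We begin with the infinite beach. With $u$ as in \eqref{ueq}, put
\[
  J(t):=\int_0^tu(s)^2\dd s,\qquad \rho(t):=1-u(t)^2-J(t).
\]

\begin{thm}\label{thm:kin}
On $\mathbb Z$, at time $t\in[0,1]$, the densities of houses, of blocks of
length one and of blocks of length two are
\[
  \rho(t),\qquad u(t)^2+3J(t)-1,\qquad 1-u(t)^2-2J(t).
\]
In the jammed state, the densities of vacant runs of lengths one and two
are $J(1)-u(1)^2$ and $u(1)^2$.
\end{thm}

Since $u(1)=0.19182\,01892\dots$ and $J(1)=0.36281\,99021\dots$, the first
three values at $t=1$ agree with \eqref{viot} in all ten decimals. The
jamming density exceeds the density $0.577203\dots$ obtained when all
jammed configurations are equally likely \cite{KL}.

\begin{proof}
Let $f$ depend on finitely many lots. Then $f(\omega(t))-f(\omega(0))$ is
the sum of the jumps at their inspection times. Conditioning on each of
these times and using Lemma~\ref{lmm:split}, we obtain
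\begin{equation}\label{gen}
  \frac{\dd}{\dd t}\E f(\omega(t))
  =\sum_j\E\Bigl(e_a^\T\kappa e_b\,
  \bigl\{f(\omega^j\cup\{j\})-f(\omega^j)\bigr\}\Bigr).
\end{equation}
Here $\omega^j$ consists of independent configurations at time $t$ on the
two sides of $j$, and $a,b$ are the lengths of their blocks adjacent to
$j$.

On the half-line $\{1,2,\dots\}$, let $L$ be the length of the initial
block at time $t$, and let $p(t)=(p_0,p_1)^\T:=\E(e_L)$. We apply
\eqref{gen} to $e_L$, which depends on lots $1$ and $2$ only. Lot $1$
contributes $(e_1-e_0)p_0+(e_2-e_0)p_1$. Lot $2$ contributes
$t(e_2-e_1)p_0$, since the single lot on its left carries a house with
probability $t$. Thus $p'=A(t)p$ and $p(0)=e_0$, that is,
\begin{equation}\label{p}
  p_0=u,\qquad p_1=-u-u'.
\end{equation}

On $\mathbb Z$, formula \eqref{gen} now gives
\[
  \frac{\dd}{\dd t}\E(\omega_0)=p^\T\kappa p=-u^2-2uu',\qquad
  \frac{\dd}{\dd t}\E(\omega_0\omega_1)=2p_0p_1=-2u^2-2uu'.
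\]
Integration yields the densities of houses and of pairs, and hence that of
isolated houses. The total density of blocks is $J(t)$. In the jammed
state all vacant runs have length one or two, their total density is
$J(1)$, and they cover a fraction $u(1)^2+J(1)$ of the lots. This gives
the last assertion.
\end{proof}

For finite $n$, write \eqref{gf} as
\[
  G=\frac1{1-z-\ve\Psi(z,x)},\qquad
  \Psi:=\frac{[q_3,q_2]}{x[q_1,q_2]},
\]
and let $\lambda(z):=\partial_x\Psi(z,1)$, $\mu:=\rho(1)$ and
$\nu:=\rho'(1)$.

\begin{thm}\label{thm:mv}
We have the identity
\begin{equation}\label{meangf}
  \sum_{n\ge0}\E(X_n)z^n=\frac{\rho(z)}{(1-z)^2},
\end{equation}
and, for some constant $K$,
\begin{align}
  \E(X_n)&=\mu n+c_1+O\bigl(K^nn^{-2n/3}\bigr),\label{mean}\\
  \V(X_n)&=\sigma^2n+c_2+O\bigl(K^nn^{-2n/3}\bigr),\label{var}
\end{align}
where $c_1=\mu-\nu\approx0.43122\,97756$ and
\[
  \sigma^2=\mu+\mu^2-2\mu\nu+2\lambda(1)\approx0.015983,\qquad
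  c_2=\sigma^2+\nu^2-\nu+2\mu\rho''(1)-2\lambda'(1).
\]
The constant $2/3$ in \eqref{mean} cannot be increased.
\end{thm}

\begin{proof}
By \eqref{tri}, $\Psi=\int_0^z\eta^\T\kappa\eta$. At $x=1$ we have
$\eta'=A(z)\eta$, so $\eta=p$ and $\Psi(z,1)=\rho(z)$. Expanding $G$ in
powers of $\ve$ gives \eqref{meangf} and
\[
  \sum_{n\ge0}\E\binom{X_n}2z^n
  =\frac{\lambda(z)}{(1-z)^2}+\frac{\rho(z)^2}{(1-z)^3}.
\]
Both $\rho$ and $\lambda$ lie in $\mathcal F$. For $\lambda$, use
$\Delta(z,1)=e^z$ and Cauchy's formula in $x$. As in
\cite[Proposition~1]{CHT}, we subtract the principal parts at $z=1$. The
remainders belong to $\mathcal F$. With $N=n+1$, and up to errors of the
form \eqref{coef}, we obtain $\E(X_n)=\mu N-\nu$ and
\[
  \E\bigl(X_n(X_n-1)\bigr)=\mu^2N(N+1)-4\mu\nu N+2\nu^2+2\mu\rho''(1)
  +2\lambda(1)N-2\lambda'(1).
\]
This proves \eqref{mean} and \eqref{var}.

The generating function of the error in \eqref{mean} has the same order as
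$\rho$. If this order were less than $3/2$, the relation
$(e^zu^2)'=-e^z\rho'$ would force the same for $u$. But every nonzero
solution of Airy's equation has order $3/2$. Hence \eqref{order} holds for
the error.
\end{proof}

\section{Two identities}\label{sec:id}

Let $Y_n$ be the number of houses when the $n$ lots form a ring, as in
\cite{Viot}. The following counterpart of the expansion over poles in
\cite{CHT} has no amplitudes at all.

\begin{thm}\label{thm:ring}
For $n\ge3$ and $x\ne0$,
\[
  \E\bigl(x^{Y_n}\bigr)=\sum_{\zeta\,:\,D(\zeta,x)=0}\zeta^{-n},
\]
where zeros are counted with multiplicity and the series converges
absolutely.
\end{thm}

\begin{proof}
Before the last inspection, the other $n-1$ lots evolve as a row. The last
lot is accepted if and only if $L_{n-1}+R_{n-1}\le1$. By \eqref{logD},
\[
  \E\bigl(x^{Y_n}\bigr)=[z^{n-1}]\bigl(G+\ve\tr(\kappa W)\bigr)
  =-[z^{n-1}]\frac{D'}{D}.
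\]
Since $D\in\mathcal F$ and $D(0,x)=1$, Hadamard's theorem gives
$D=e^{cz}\prod_\zeta(1-z/\zeta)e^{z/\zeta}$ with
$\sum|\zeta|^{-2}<\infty$. The result follows by logarithmic
differentiation.
\end{proof}

We turn to the jammed state on $\mathbb Z$ and its pair correlation
\[
  C_r:=\E\bigl(\omega_0(1)\omega_r(1)\bigr)-\mu^2 .
\]
For $y\in\mathbb C$, let $\alpha(t)$ and $\beta(t)$ solve
\begin{equation}\label{ab}
  \alpha'=y\alpha-y(1-yt)\beta+u',\qquad \beta'=y\alpha-u,\qquad
  \alpha(1)=\beta(1)=0 .
\end{equation}
Eliminating $\alpha$ gives
$\beta''-y\beta'+y^2(1-yt)\beta=yu+(y-1)u'$. The homogeneous equation has
the solutions $e^{yt/2}\Ai(yt-\frac34)$ and $e^{yt/2}\Bi(yt-\frac34)$, so
$\alpha$ and $\beta$ are obtained from Airy functions by quadrature.

\begin{thm}\label{thm:cor}
The series $C(y):=\sum_{r\ge1}C_ry^r$ is entire, and
\begin{equation}\label{cor}
  C(y)=y\,\frac{\alpha(0)^2-\mu^2}{1-y}+y\beta(0)^2
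  +\int_0^1\bigl(y^2\alpha^2+2y\alpha u'-2yt\beta u\bigr)\dd t .
\end{equation}
Moreover $C_r=O(K^rr^{-2r/3})$ for some $K$, and
\begin{equation}\label{corrate}
  \limsup_{r\to\infty}\frac{\log|C_r|}{r\log r}=-\frac23 .
\end{equation}
\end{thm}

Thus the exponential decay reported in \cite{KL} does not persist at large
distances. The true rate also differs from the inverse factorial decay of
Flory's model, for which the limit in \eqref{corrate} is $-1$.

\begin{proof}
Write $A(t)=A_0+tA_1$, and take $|y|<1$ at first. On the half-line let
$h_r(t):=\E(e_L\omega_r(t))$ for $r\ge1$. On a row of $j\ge0$ lots let
$\Pi_j(t):=\E(e_Le_R^\T)$, where $L,R$ are the lengths of the end blocks
at time $t$. Put $h=\sum_{r\ge1}h_ry^r$ and $\Pi=\sum_{j\ge0}\Pi_jy^j$.

\emph{Differential equations.} Apply \eqref{gen} to $e_Le_R^\T$. The jumps
are those listed in the proof of Lemma~\ref{lmm:ric}, and a piece of
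$i\le1$ lots is now completely built on with probability $t^i$. Hence
\begin{equation}\label{Pi}
  \partial_t\Pi=y\bigl(A(yt)\Pi+\Pi A(yt)^\T+\Gamma(yt)\bigr),\qquad
  \Pi|_{t=0}=\frac{e_0e_0^\T}{1-y}.
\end{equation}
For $e_L\omega_r$ with $r\ge3$, the lots $1$, $2$ and $r$ contribute the
three terms in
\begin{equation}\label{hr}
  h_r'=A_0h_{r-1}+tA_1h_{r-2}+\Pi_{r-1}\kappa p .
\end{equation}
For $r=1,2$ we find directly that $h_1'=(1-t)p_0e_1$ and
$h_2'=A_0h_1+(1-t)(p_0+p_1)e_0$. Since $\Pi_0=e_0e_0^\T$ and
$\Pi_1=\operatorname{diag}(1-t,t)$, these agree with \eqref{hr} under the
convention $h_0=h_{-1}=p$. Therefore
\begin{equation}\label{h}
  \partial_th=yA(yt)h+y\bigl(A(yt)+tA_1\bigr)p+y\Pi\kappa p,\qquad
  h|_{t=0}=0 .
\end{equation}
On $\mathbb Z$, formula \eqref{gen} gives
$\frac{\dd}{\dd t}\E(\omega_0\omega_r)=2p^\T\kappa h_r$, so that
\[
  C(y)+\frac{\mu^2y}{1-y}=2\int_0^1p^\T\kappa h\dd t .
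\]

\emph{Solution.} By \eqref{p}, $\kappa p=(-u',u)^\T$. So \eqref{ab} says
that $w=(\alpha,\beta)^\T$ solves the adjoint equation
\[
  w'=-yA(yt)^\T w-\kappa p,\qquad w(1)=0 .
\]
Integrating $(w^\T h)'$ and $(w^\T\Pi w)'$ over $[0,1]$ with the help of
\eqref{h} and \eqref{Pi}, we get
\begin{align*}
  \int_0^1p^\T\kappa h\dd t
  &=y\int_0^1\bigl(\alpha u'+(1-yt-t)\beta u+w^\T\Pi\kappa p\bigr)\dd t,\\
  2\int_0^1w^\T\Pi\kappa p\dd t
  &=\frac{\alpha(0)^2}{1-y}+y\int_0^1w^\T\Gamma(yt)w\dd t .
\end{align*}
Since $y\alpha=\beta'+u$, we also have
\[
  y^2w^\T\Gamma(yt)w=y^2\alpha^2+\bigl(y(yt-1)\beta^2\bigr)'
  +2y(yt-1)\beta u .
\]
These three relations give \eqref{cor}.

\emph{Upper bound.} At $y=1$ we have $(w^\T p)'=-p^\T\kappa p$, whence
$\alpha(0)=\mu$. The right-hand side of \eqref{cor} is therefore entire.
For $|y|\ge1$, Gronwall's inequality applied to $(\alpha,|y|^{1/2}\beta)$
bounds $w$ by $\exp(O(|y|^{3/2}))$, uniformly in $t$. Thus
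$C\in\mathcal F$, and \eqref{coef} applies.

\emph{Lower bound.} Let $y\to+\infty$ and put
$S:=y\beta(0)^2+y^2\int_0^1\alpha^2\dd t$. On $[0,1]$ we have
$|u|,|u'|\le1$ by \eqref{p}, and so $|\beta|\le\sqrt S+1$ by \eqref{ab}.
Both $|\beta(0)|$ and $y\int_0^{1/y}|\alpha|\dd t$ are at most
$\sqrt{S/y}$. Equation \eqref{ab} then gives $|\beta|\le2\sqrt{S/y}+1$ on
$[0,1/y]$, and
\begin{equation}\label{a0}
  |\alpha(0)|\le y\int_0^{1/y}|\alpha|\dd t+\int_0^{1/y}|\alpha'|\dd t
  \le4\sqrt{S/y}+2 .
\end{equation}
Inserting these bounds in \eqref{cor}, we obtain
\begin{equation}\label{CS}
  C(y)=S\bigl(1+O(1/y)\bigr)+O\bigl(y\sqrt S+y\bigr).
\end{equation}

Now let $g(z)=e^{-z/2}\Bi(z-\frac34)$ and $\varphi=(g,-g-g')^\T$, so that
$\varphi'=A(z)\varphi$. Integrating the derivative of
$w(t)^\T\varphi(yt)$ gives
\[
  w(0)^\T\varphi(0)
  =-\int_0^1\bigl\{(u+u')(t)\,g(yt)+u(t)\,g'(yt)\bigr\}\dd t .
\]
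We have $u\ge1/6$ on $[0,1]$, because the first lot of the half-line stays
vacant whenever $\max(\tau_2,\tau_3)<\min(\tau_1,\tau_4)$. Also
$g'/g\to\infty$ and $\log g(z)\sim\frac23z^{3/2}$ as $z\to+\infty$. So the
integrand is at least $g(yt)$ once $yt$ exceeds a fixed constant, and it
is bounded before that. Hence $|w(0)|\ge\exp(cy^{3/2})$ for some $c>0$ and
all large $y$. By \eqref{a0} and $|\beta(0)|\le\sqrt{S/y}$, the same lower
bound holds for $S$. Then \eqref{CS} gives $C(y)\sim S$. Thus $C$ has
order exactly $3/2$, and \eqref{order} yields \eqref{corrate}.
\end{proof}

\section{Approximation theorems}\label{sec:lim}

We first exclude degeneracy and periodicity. Isolating independent cells,
as we do here, is a standard device for deposition processes; compare
\cite{PY}.

\begin{lmm}\label{lmm:cell}
We have $\sigma^2>0$ and, for real $\theta$,
\[
  \bigl|\E\bigl(e^{i\theta X_n}\bigr)\bigr|
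  \le\Bigl(\frac{35}{36}+\frac{|1+5e^{i\theta}|}{216}\Bigr)
  ^{\lfloor n/12\rfloor}.
\]
\end{lmm}

\begin{proof}
Mark $\lfloor n/12\rfloor$ disjoint cells of twelve consecutive lots. Call
a cell good if, numbering its lots from $1$ to $12$,
\[
  \max(\tau_2,\tau_3)<\min(\tau_1,\tau_4),\qquad
  \max(\tau_{10},\tau_{11})<\min(\tau_9,\tau_{12}).
\]
Cells are good independently, with probability $1/36$. In a good cell,
lots $2,3,10,11$ are accepted and lots $4,9$ are refused, whatever the
other times are. The central lots $5,\dots,8$ then evolve on their own and
affect nothing else. Condition on all times except those of the central
lots of good cells. Then $X_n$ is a constant plus one independent copy of
$X_4$ for each good cell. Since $\P(X_4=2)=1/6$ and $\P(X_4=3)=5/6$, we
obtain the stated bound, and also
$\V(X_n)\ge\frac5{36^2}\lfloor n/12\rfloor$.
\end{proof}

\begin{thm}[Central and local limit theorems]\label{thm:llt}
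With $\Phi$ the standard normal distribution function,
\[
  \sup_{\xi\in\mathbb R}\Bigl|\P\Bigl(\frac{X_n-\mu n}{\sigma\sqrt n}
  \le\xi\Bigr)-\Phi(\xi)\Bigr|=O\bigl(n^{-1/2}\bigr),
\]
and, uniformly in $m\in\mathbb Z$,
\[
  \P(X_n=m)=\frac1{\sigma\sqrt{2\pi n}}
  \exp\Bigl(-\frac{(m-\mu n)^2}{2\sigma^2n}\Bigr)+O\bigl(n^{-1}\bigr).
\]
\end{thm}

\begin{proof}
Recall that $D(z,1)=(1-z)e^z$. By Rouch\'e's theorem, for complex $x$ near
$1$ the function $D(\cdot,x)$ has exactly one zero $z_0(x)$ in $|z|\le2$.
This zero is simple and analytic in $x$. The residue theorem gives,
uniformly,
\begin{equation}\label{qp}
  \E\bigl(x^{X_n}\bigr)=B(x)z_0(x)^{-n-1}+O(2^{-n}),
\end{equation}
with $B$ analytic and $B(1)=z_0(1)=1$. Comparison with
Theorem~\ref{thm:mv} shows that
$-\log z_0(e^s)=\mu s+\frac12\sigma^2s^2+O(s^3)$. The Quasi-Power Theorem
\cite{Hwang}, \cite[\S IX.5]{FS} states that an expansion of the form
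\eqref{qp} with $\sigma^2>0$ implies the first assertion.

For the second, use
$\P(X_n=m)=\frac1{2\pi}\int_{-\pi}^\pi e^{-im\theta}
\E(e^{i\theta X_n})\dd\theta$. For a small fixed $\theta_0$ and
$|\theta|\le\theta_0$, formula \eqref{qp} gives
\[
  \E\bigl(e^{i\theta X_n}\bigr)-e^{i\mu n\theta-\sigma^2n\theta^2/2}
  =O\bigl((|\theta|+n|\theta|^3)e^{-\sigma^2n\theta^2/4}+2^{-n}\bigr),
\]
whose integral is $O(1/n)$. The range $\theta_0\le|\theta|\le\pi$
contributes an exponentially small amount by Lemma~\ref{lmm:cell}.
\end{proof}

For Flory's model the large deviations are also known exactly; see
\cite{K20} and the review in \cite{KL}. We now obtain them for the Riviera
model, over the whole range.

\begin{thm}[Large deviations]\label{thm:ldp}
For every $x>0$, the function $D(\cdot,x)$ has a smallest positive zero
$z_0(x)$, which is simple and analytic in $x$. The sequence $X_n/n$
satisfies the large deviation principle with speed $n$ and rate function
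\[
  I(\xi)=\sup_{s\in\mathbb R}\bigl(s\xi+\log z_0(e^s)\bigr).
\]
\end{thm}

\begin{proof}
Fix $x>0$, and let $x_-=\min(1,x)$, $x_+=\max(1,x)$ and
$G_n=\E(x^{X_n})\in[x_-^n,x_+^n]$. Keeping one term in the splitting at
the last lot gives
\[
  G_{m+n-1}\ge\frac{x_-}{m+n-1}\,G_{m-1}G_{n-1}\qquad(m,n\ge1).
\]
By a theorem of de Bruijn and Erd\H{o}s \cite{dBE}, $a_n/n$ has a limit
whenever $a_{m+n}\le a_m+a_n+\psi(m+n)$ with $\psi$ positive and
increasing and $\sum\psi(n)/n^2<\infty$. We apply it to
$a_n=-\log G_{n-1}$. Thus $n^{-1}\log G_n\to-\log z_0$, where
$z_0\in(0,\infty)$ is the radius of convergence of $G$.

Introduce the $3\times3$ matrices
\[
  F_{ab}=\sum_{n\ge0}\E\bigl(x^{X_n};\,L_n=a,\,R_n=b\bigr)z^n,\qquad
  U_{ab}=1+\ve\,e_a^\T\kappa e_b\in[x_-,x_+].
\]
The entries of $F$ are linear combinations of $G$ and the entries of $v$
and $W$, so they are meromorphic. On $(0,z_0)$ they are nonnegative and
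sum to $G$. The splitting in Lemma~\ref{lmm:ric} shows that, on this
interval,
\[
  x_-G^2\le G'\le x_+G^2,\qquad F'=FUF+O(1+\|F\|).
\]
By Pringsheim's theorem $z_0$ is a pole of $G$, and the first relation
shows that it is simple. Hence $M:=\lim_{z\to z_0}(z_0-z)F$ exists and is
nonnegative and nonzero. The second relation gives $M=MUM$.

So $UM$ is idempotent, and each of its columns is either zero or strictly
positive. Its principal submatrix on the nonzero columns is a strictly
positive idempotent. By Perron's theorem this submatrix has trace one, and
so $\tr(UM)=1$. Now \eqref{logD} reads $-D'/D=\tr(UF)-x$. Therefore $D$
has no zero in $|z|<z_0$ and has a simple zero at $z_0$.

The function $-\log z_0(e^s)$ is a finite limit of convex functions of
$s$, so it is continuous. By the implicit function theorem it is analytic
on $\mathbb R$. The G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ},
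which applies whenever the limiting cumulant function is finite and
differentiable everywhere, completes the proof.
\end{proof}

\section{Longer blocks}\label{sec:k}

Suppose now that blocks of length up to $k$ are allowed, so that $k=1$ is
Flory's model and $k=2$ is the Riviera model. The kinetics remains
governed by a finite linear system. Let $p_0,\dots,p_{k-1}$ be the entire
functions defined by
\begin{equation}\label{pk}
  p_a'=\sum_{0\le i<a}t^ip_{a-1-i}-t^a\sum_{0\le b<k-a}p_b,\qquad
  p_0(0)=1,\quad p_a(0)=0\ \ (a\ge1).
\end{equation}

\begin{thm}\label{thm:k}
The density of houses on $\mathbb Z$ at time $t$ is
\[
  \rho_k(t)=\int_0^t\sum_{a+b<k}p_a(s)p_b(s)\dd s .
\]
The number $X_n^{(k)}$ of houses on $n$ lots satisfies
$\sum_{n\ge0}\E(X_n^{(k)})z^n=\rho_k(z)/(1-z)^2$. In particular, for
every $r>1$,
\[
  \E\bigl(X_n^{(k)}\bigr)=\rho_k(1)(n+1)-\rho_k'(1)+O(r^{-n}).
\]
\end{thm}

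\begin{proof}
Lemma~\ref{lmm:split} and \eqref{gen} hold with the acceptance condition
$a+b<k$. Let $p_a(t)$ be the probability that the initial block on the
half-line has length $a$. An isolated row of $i\le k$ lots is completely
built on at time $t$ with probability $t^i$. The initial block acquires
length $a$ when, for some $i<a$, lot $i+1$ is inspected with such a row on
its left and a block of length $a-1-i$ on its right. It ceases to have
length $a$ when lot $a+1$ is inspected with such a row on its left and a
block of length $b<k-a$ on its right. This is \eqref{pk}, and the formula
for $\rho_k$ follows from \eqref{gen} on $\mathbb Z$.

At time $t<1$, a given row of $n$ lots of $\mathbb Z$ is a maximal run of
inspected lots with probability $(1-t)^2t^n$. Given this event, it carries
a jammed configuration of $n$ lots. Hence
$\rho_k(t)=(1-t)^2\sum_n\E(X_n^{(k)})t^n$. The last assertion follows
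because $\rho_k$ is entire.
\end{proof}

For $k=1$ we get $p_0=e^{-t}$ and recover $\frac12(1-e^{-2})$. For $k=2$
we recover \eqref{mu}. The argument requires that a single uninspected lot
separate its two sides. This fails in the off-lattice version described in
\cite{K26} and in the planar model of \cite{PSZ}, and we leave both open.

\end{document}
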